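\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PG}{\textsf{PG}}
\newcommand{\PGi}{\textsf{PG}^{-i}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Analysis of Perturbed Greedy\\ for Arbitrary Stochastic Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Udwani recently proved that Perturbed Greedy beats $0.5$ for online matching with stochastic rewards and arbitrary success probabilities, with ratios $0.5915$ without weights and $0.5314$ with vertex weights. We give a short, self-contained proof of his guarantees for every perturbation function and every bound on the ratio of weights. After the standard dual fitting, the unweighted case takes one backward induction with a three-line step, and vertex weights take one more induction. We also verify both constants without a numerical search. The weighted constant improves to $4-2\sqrt3>0.5358$, which is obtained by halving each weight with probability $2-\sqrt3$ and running Greedy.
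\end{abstract}

\section{Introduction}\label{sec:intro}

In online bipartite matching \cite{KVV90}, arrivals appear one by one and must be assigned at once to resources that are known from the start. Mehta and Panigrahi \cite{MP12} added the possibility of failure. In their model, online matching with stochastic rewards (OMSR), the algorithm may \emph{probe} one available resource $i$ for arrival $t$. With probability $p_{it}$ the probe succeeds, uses up $i$ and earns the weight $r_i$. Otherwise the arrival leaves and $i$ stays. We compare with the \emph{adaptive offline benchmark}, which knows the instance and may serve the arrivals in any order, but learns an outcome only by probing.

Greedy, which maximizes $r_ip_{it}$, is $0.5$-competitive \cite{GNR14,MWZ15}. Perturbed Greedy (\PG) \cite{AGKM11,GU23} gives each resource a uniform seed $u_i\in[0,1]$ and maximizes $r_ip_{it}(1-g(u_i))$ instead, where $g$ is a nondecreasing \emph{perturbation function}. Udwani \cite{Udw26} showed that \PG\ with a suitable $g$ beats $0.5$ on all instances. To our knowledge, his is the only earlier proof of this fact.

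\paragraph{The Main Obstacle.} The usual analysis \cite{DJK13} compares \PG\ with the run $\PGi$ in which resource $i$ is deleted. With deterministic rewards, if $i$ outbids the choice of $\PGi$ at some arrival, then \PG\ matches $i$. With stochastic rewards this can fail \cite{GU23}. \PG\ may probe $i$ in vain where $\PGi$ matches some $j$, and the surviving $j$ may then keep $i$ from being probed later. The proof in \cite{Udw26} calls this event a \emph{release}. It singles out a class of release arrivals through a counterfactual run, moves dual value between sample paths at those arrivals, and checks the resulting auxiliary dual path by path. For vertex weights it repeats this construction and adds two inductions.

\subsection{Our Results}

We prove the main theorems of \cite{Udw26} (Theorems~3 and~4 there) without tracking releases and without an auxiliary dual. The statements, Theorems~\ref{thm:main} and~\ref{thm:weighted} below, give the same guarantee for every $g$ and every weight ratio, and $g$ no longer needs to be continuous. Two explicit choices of $g$ give the following.

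\begin{informal}[Informal]
Against the adaptive offline benchmark, and for arbitrary probabilities, \PG\ with a suitable perturbation function is
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item $0.5915$-competitive for unweighted OMSR, and
\item $(4-2\sqrt3)$-competitive for vertex-weighted OMSR.
\end{enumerate}
\end{informal}

Part (A) matches \cite{Udw26}. Part (B) improves on the value $0.5314$ there. The gain comes from a better choice of parameters in the same general bound.

\subsection{Technical Overview}

Fix a resource $i$ and all seeds, and let $q$ be the probability that \PG\ matches $i$. Say that a run has an \emph{opening} at an arrival if a probe of $i$ would outbid the run's choice there and would succeed. The dual fitting reduces the unweighted theorem to
\[
\sigma\Pr[\PGi\text{ has an opening}]+(1-\sigma)\Pr[\PG\text{ has an opening}]\ \le\ q,
\]
where $\sigma=(1-g(1))/(1-g(u_i))$. This is a restatement of the inequality that \cite{Udw26} proves with the auxiliary dual.

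\paragraph{One Recursion for Both Runs.} In this form each term concerns a single run, and the two terms are the same function evaluated at two starting sets, $S$ and $S\cup\{i\}$. That permits a direct induction. If the two runs make different probes, the larger one probes $i$. A success takes it to $S$, which is also where a failure leaves the smaller run. With the coefficients $\sigma$ and $1-\sigma$, the gain in the first event offsets the loss from the smaller run's probe. We never have to follow what happens after a release.

\paragraph{Charging for Extra Resources.} With weights, $\sigma$ can be $0$, and one also needs to bound the expected size of the largest opening of $\PGi$. We compare two runs from arbitrary nested sets and charge a fixed factor for each resource held only by the larger run. This statement is closed under one step of the algorithm, so one induction proves it.

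\subsection{Related Work}

\paragraph{Special Cases.} Before \cite{Udw26}, ratios above $0.5$ were known for restricted instances, including vanishing probabilities \cite{MP12,MWZ15,HZ20,Udw25} and probabilities of the form $p_{it}=p_ip_t$, for which \PG\ attains $1-1/e$ \cite{GU23,Udw24}.

\paragraph{Sources of the Ideas.} The split of rewards is due to Devanur, Jain and Kleinberg \cite{DJK13}, the LP-free comparison with the benchmark to Goyal, Iyengar and Udwani \cite{GIU25}, and Lemma~\ref{lem:nested} to Goyal and Udwani \cite{GU23}. From \cite{Udw26} we take the threshold coupling, the use of $g(1)<1$, the target $\gamma$ with its tradeoff function, and the plan of proving two inequalities (Lemma~20 there). The product of opening sizes and the factor $1-\kappa_j$ in Section~\ref{sec:weighted} also come from that paper; our Lemma~\ref{lem:B} is a single statement that replaces its two inductions. Comparing value functions on nested states is in the spirit of Chan and Farias \cite{CF09}. What we add is the formulation by openings, the two inductive statements, and the functions in Appendix~\ref{app:numbers}. Everything we use is proved below.

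\paragraph{Outline.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:dual} states the theorems and carries out the dual fitting. Sections~\ref{sec:unweighted} and~\ref{sec:weighted} contain one induction each. Appendix~\ref{app:numbers} evaluates the constants.

\section{Correlated Model and Preliminaries}\label{sec:model}

\paragraph{Setting.} There is a finite set $U$ of resources with weights $r_j>0$, and there are arrivals $t=1,\dots,T$ with probabilities $p_{jt}\in[0,1]$. We call $j$ a neighbor of $t$ if $p_{jt}>0$. A policy probes each arrival at most once, with an available neighbor. The benchmark \opt\ is an optimal policy that knows the instance and chooses the order of its probes adaptively. It solves a finite dynamic program, so we take it to be deterministic. An algorithm is $\alpha$-competitive if its expected reward is always at least $\alpha$ times that of \opt.

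\paragraph{Thresholds.} Let $z_1,\dots,z_T$ be independent and uniform on $(0,1]$, and let a probe of $(j,t)$ succeed exactly when $z_t\le p_{jt}$. A policy learns nothing about $z_t$ until its only probe of $t$. Hence each probe succeeds with probability $p_{jt}$ given the history, and every policy has the same law as under independent edges. For the same reason, the event that \opt\ probes $(j,t)$ is determined by $(z_s)_{s\ne t}$. All runs below share these thresholds.

\paragraph{Perturbed Greedy.} Let $g:[0,1]\to[0,1)$ be nondecreasing. The seeds $u_j$ are uniform on $[0,1]$ and independent of each other and of the thresholds. At arrival $t$, \PG\ probes the available neighbor $j$ of largest \emph{reduced price} $r_jp_{jt}(1-g(u_j))$, with ties resolved by a fixed order on $U$. If no neighbor is available, we say that it probes a \emph{null} resource, of probability and price $0$.

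For fixed seeds, the \emph{run from $(t,A)$} is \PG\ started at arrival $t$ with available set $A$. We write $A+j$ and $A-j$ for $A\cup\{j\}$ and $A\setminus\{j\}$. Thus \PG\ is the run from $(1,U)$, and $\PGi$ is the run from $(1,U-i)$.

\begin{lemma}\label{lem:nested}
Let $B\subseteq A$. If the run from $(t,A)$ probes a member of $B$ or the null resource at $t$, then the run from $(t,B)$ makes the same probe. Moreover, the available sets of the two runs stay nested at all later arrivals.
\end{lemma}
\begin{proof}
The first claim holds because both runs rank the neighbors of $t$ in the same order. In that case they also see the same outcome. In the other case the larger run loses no member of $B$. Either way the sets are nested at $t+1$, and we repeat.
\end{proof}

\section{Statements of Main Results and the Dual Certificate}\label{sec:dual}

Let $\Lambda\in[1,\infty]$ bound all ratios $r_i/r_j$, and let $c$ be a measurable \emph{tradeoff function} on $[0,1]$ with $0\le c\le g$. For $x\in[0,1]$ and $\pi\ge0$ define
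\begin{align*}
\sigma(x)&:=\frac{1-g(1)}{\Lambda(1-g(x))},\qquad
w(x,\pi):=\min\Big\{1,\ \frac{1-g(x)-\pi}{(1-g(x))(1-\sigma(x))}\Big\},\\[2pt]
h(x,\pi)&:=\min\big\{g(x)-c(x),\ (g(x)-c(x))\sigma(x)+1-g(x)-\pi\big\}+c(x)\,w(x,\pi),
\end{align*}
where $w(x,\pi):=1$ if $\sigma(x)=1$. The \emph{target}, its integral and the guarantee are
\[
\gamma(x,\pi):=\pi+h(x,\pi)\,\one\{\pi<1-g(x)\},\qquad
I(\pi):=\int_0^1\gamma(x,\pi)\,dx,\qquad
\alpha^*_\Lambda(g,c):=\inf_{\pi\ge0}I(\pi).
\]

\begin{theorem}\label{thm:main}
For unweighted OMSR, \PG\ is $\alpha^*_1(g,0)$-competitive against the adaptive offline benchmark.
\end{theorem}

\begin{theorem}\label{thm:weighted}
For every $\Lambda\in[1,\infty]$ and every tradeoff function $c$, \PG\ is $\alpha^*_\Lambda(g,c)$-competitive against the adaptive offline benchmark on instances with weight ratio at most $\Lambda$.
\end{theorem}

For continuous $g$, the guarantee stated in \cite{Udw26} is the right side of \eqref{eq:explicit} below, with $\Lambda=1$ and $c=0$ in the unweighted case. So the next lemma shows that both of its theorems follow from ours.

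\begin{lemma}\label{lem:explicit}
If $g$ is continuous, then
\begin{equation}\label{eq:explicit}
\alpha^*_\Lambda(g,c)\ \ge\ \min\Big\{\int_0^1h(x,0)\,dx,\ \ \min_{y\in[0,1]}\Big[1-g(y)+\int_0^yh(x,1-g(y))\,dx\Big]\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
If $\pi>1-g(0)$, then $I(\pi)=\pi$ exceeds the bracket at $y=0$. If $1-g(1)\le\pi\le1-g(0)$, then $I(\pi)$ equals the bracket at the least $y$ with $g(y)=1-\pi$. If $\pi<1-g(1)$, then $I(\pi)=\pi+\int_0^1h(x,\pi)\,dx$. This expression is concave on $[0,1-g(1)]$, and its values at the endpoints are the first term of \eqref{eq:explicit} and the bracket at $y=1$.
\end{proof}

\subsection{Dual Certificate and Reduction to a Per-Seed Inequality}

Fix a resource $i$ and write $u=u_i$. Let $\tau$ be the arrival at which \opt\ matches $i$, with $\tau=\infty$ if there is none. Let $P_t$ and $P_t^{-i}$ be the reduced prices of the probes of \PG\ and $\PGi$ at $t$. When $p_{it}>0$, put
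\[
\rho_t:=\frac{P_t}{r_ip_{it}},\qquad \pi_t:=\frac{P^{-i}_t}{r_ip_{it}}.
\]
Lemma~\ref{lem:nested} gives $\pi_t\le\rho_t$. Let $q$ be the probability, given all seeds, that \PG\ matches $i$.

\begin{lemma}\label{lem:dual}
Suppose that for every $i$ and every choice of the seeds,
\begin{equation}\label{eq:perseed}
\E\big[(\gamma(u,\pi_\tau)-\rho_\tau)\,\one\{\tau<\infty\}\big]\ \le\ g(u)\,q,
\end{equation}
where the expectation is over the thresholds. Then \PG\ is $\alpha^*_\Lambda(g,c)$-competitive.
\end{lemma}
\begin{proof}
When \PG\ matches $j$ at $t$, give $r_j(1-g(u_j))$ to the arrival and $r_jg(u_j)$ to the resource. Arrival $t$ then receives $\E[P_t]$ in expectation. Neither $P_t$ nor the event that \opt\ probes $(i,t)$ depends on $z_t$, and $\tau=t$ means that this probe is made and $z_t\le p_{it}$. Hence, for each edge $(i,t)$,
\[
\E\big[P_t\,\one\{\opt\text{ probes }(i,t)\}\big]=r_i\,\E\big[\rho_t\,\one\{\tau=t\}\big].
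\]
Since \opt\ probes each arrival at most once, the expected reward of \PG\ is at least
\[
\sum_i r_i\,\E\big[\rho_\tau\one\{\tau<\infty\}+g(u_i)\,q\big]\ \ge\ \sum_i r_i\,\E\big[\gamma(u_i,\pi_\tau)\,\one\{\tau<\infty\}\big].
\]
Here the expectations include the seeds, and $\tau,\rho,\pi,q$ refer to the resource $i$ of each summand. Neither $\tau$ nor $\pi_\tau$ depends on $u_i$. Integrating over $u_i$ first bounds the summand below by $\alpha^*_\Lambda(g,c)\,r_i\Pr[\opt\text{ matches }i]$.
\end{proof}

\paragraph{Notation.} Through the end of Section~\ref{sec:weighted}, the resource $i$ and all seeds are fixed. Write $\sigma=\sigma(u)\in[0,1]$, $p_t=p_{it}$ and
\[
\kappa_j:=\frac{r_j(1-g(u_j))}{r_i(1-g(u))}\ \ge\ \sigma,
\]
with $\kappa_j:=1$ for the null resource. Every run probes so as to maximize $\kappa_jp_{jt}$, and this quantity equals $p_t$ for $j=i$.

\begin{definition}[Openings]
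A run that probes $j$ at $t$ has an \emph{opening} at $t$ if $\kappa_jp_{jt}<p_t$ and $z_t\le p_t$. The \emph{size} of the opening is
\[
\omega_t:=\min\Big\{1,\ \frac{p_t-\kappa_jp_{jt}}{(1-\sigma)\,p_t}\Big\},
\]
or $1$ if $\sigma=1$. If there is no opening at $t$, then $\omega_t:=0$.
\end{definition}

A run cannot have an opening while $i$ is available to it. Let $X$ and $X^{-i}$ be the indicators that \PG\ and $\PGi$, respectively, have at least one opening. Let $W:=\max_t\omega_t$ for the run $\PGi$.

\begin{lemma}\label{lem:path}
The left side of \eqref{eq:perseed} is at most
\[
(g(u)-c(u))\,\E\big[\sigma X^{-i}+(1-\sigma)X\big]+c(u)\,\E[W].
\]
\end{lemma}
\begin{proof}
We compare the two sides on each path with $\tau<\infty$, where $z_\tau\le p_\tau$. If $\pi_\tau\ge1-g(u)$, then $\gamma(u,\pi_\tau)=\pi_\tau\le\rho_\tau$ and there is nothing to prove. Otherwise $\PGi$ has an opening of size $w(u,\pi_\tau)$ at $\tau$, so $X^{-i}=1$ and $w(u,\pi_\tau)\le W$. If $\rho_\tau<1-g(u)$, then $X=1$ as well, and the first term of the minimum in $h$ gives $\gamma(u,\pi_\tau)-\rho_\tau\le g(u)-c(u)+c(u)W$. If $\rho_\tau\ge1-g(u)$, the second term gives $\gamma(u,\pi_\tau)-\rho_\tau\le(g(u)-c(u))\sigma+c(u)W$.
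\end{proof}

It remains to bound each of the two expectations in Lemma~\ref{lem:path} by $q$. Let $Q_t(A)$ be the probability that $i$ is available at the end of the run from $(t,A)$. Then $Q_1(U)=1-q$, $Q_{T+1}(A)=\one\{i\in A\}$, and $Q_t(A)=0$ whenever $i\notin A$.

\section{The Unweighted Setting}\label{sec:unweighted}

Let $N_t(A)$ be the probability that the run from $(t,A)$ has no opening, with $N_{T+1}(A)=1$. The following lemma uses only $\kappa_j\ge\sigma$, so it holds for every $\Lambda$.

\begin{lemma}\label{lem:A}
For every $t\le T+1$ and every $S\subseteq U-i$,
\[
\sigma N_t(S)+(1-\sigma)N_t(S+i)\ \ge\ Q_t(S+i).
\]
In particular, $\E[\sigma X^{-i}+(1-\sigma)X]\le q$.
\end{lemma}
\begin{proof}
We use backward induction on $t$. At $t=T+1$ both sides equal $1$. Let $t\le T$.

\emph{Case 1: the run from $(t,S+i)$ does not probe $i$ at $t$.} By Lemma~\ref{lem:nested} the runs from $S$ and $S+i$ make the same probe. Neither has an opening at $t$, since this probe was chosen while $i$ was available. They move to $S'$ and $S'+i$ for the same random set $S'$, and we average the hypothesis over $S'$.

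\emph{Case 2: it probes $i$.} Let $j$ be the probe of the run from $(t,S)$, and let $m=\max\{p_t,p_{jt}\}$. Since $\sigma p_{jt}\le\kappa_jp_{jt}\le p_t$, we have $\sigma m\le p_t$. If $z_t>m$, the run from $S$ has no opening at $t$ and stays at $S$. The run from $S+i$ has no opening at $t$ in any event, and it moves to $S$ with probability $p_t$. Therefore
\begin{align*}
\sigma N_t(S)&\ \ge\ \sigma(1-m)N_{t+1}(S)\ \ge\ (\sigma-p_t)N_{t+1}(S),\\
(1-\sigma)N_t(S+i)&\ =\ (1-\sigma)p_t\,N_{t+1}(S)+(1-\sigma)(1-p_t)\,N_{t+1}(S+i).
\end{align*}
Add these and use $\sigma-p_t+(1-\sigma)p_t=\sigma(1-p_t)$. By the hypothesis, the sum is at least
\[
(1-p_t)\big[\sigma N_{t+1}(S)+(1-\sigma)N_{t+1}(S+i)\big]\ \ge\ (1-p_t)\,Q_{t+1}(S+i)\ =\ Q_t(S+i).
\]
This completes the induction. For the last claim, take $t=1$ and $S=U-i$ and subtract both sides from $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
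With $\Lambda=1$ and $c=0$, Lemmas~\ref{lem:path} and~\ref{lem:A} give \eqref{eq:perseed}. Apply Lemma~\ref{lem:dual}.
\end{proof}

\section{Vertex Weights}\label{sec:weighted}

For sets $B$ and $R$ of resources, let
\[
F_t(B):=\E\Big[\prod_{s\ge t}(1-\omega_s)\Big],\qquad \Pi(R):=\prod_{j\in R-i}(1-\kappa_j)^+,
\]
where the sizes $\omega_s$ are those of the run from $(t,B)$, and $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:B}
For every $t\le T+1$ and all $B\subseteq A\subseteq U$ with $i\notin B$,
\[
F_t(B)\ \ge\ \Pi(A\setminus B)\,Q_t(A).
\]
In particular, $\E[W]\le q$.
\end{lemma}
\begin{proof}
We use backward induction on $t$. At $t=T+1$ the left side is $1$ and the right side is at most $1$. Let $t\le T$, and assume $i\in A$, as otherwise the right side is $0$. Let $k$ and $j$ be the probes at $t$ from $A$ and from $B$. Both $i$ and all of $B$ were available when $k$ was chosen, so
\begin{equation}\label{eq:best}
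\kappa_kp_{kt}\ \ge\ \max\{p_t,\ \kappa_jp_{jt}\}.
\end{equation}

\emph{Case 1: $k\in B$ or $k$ is null.} Then $j=k$ by Lemma~\ref{lem:nested}, and $\omega_t=0$ by \eqref{eq:best}. The difference of the two available sets does not change, and we average the hypothesis over $z_t$.

\emph{Case 2: $k\in A\setminus B$.} We may assume $\kappa_k\le1$, since otherwise $\Pi(A\setminus B)=0$. Let
\[
G:=\max_{A'\in\{A,\,A-k\}}\ \Pi(A'\setminus B)\,Q_{t+1}(A').
\]
We show that $(1-\kappa_kp_{kt})\,G$ lies between the two sides of the claim.

For the right side, $Q_t(A)=(1-p_{kt})Q_{t+1}(A)+p_{kt}Q_{t+1}(A-k)$. Also $\Pi(A\setminus B)\,Q_{t+1}(A-k)\le(1-\kappa_k)G$. This follows from the definition of $\Pi$ if $k\ne i$, and both sides vanish if $k=i$. Hence
\[
\Pi(A\setminus B)\,Q_t(A)\ \le\ \big(1-p_{kt}+p_{kt}(1-\kappa_k)\big)\,G\ =\ (1-\kappa_kp_{kt})\,G.
\]

For the left side, apply the hypothesis with the maximizing set $A'$, which contains $B$. It gives $F_{t+1}(B)\ge G$ and $F_{t+1}(B-j)\ge(1-\kappa_j)G$. So, with $\chi=\one\{z_t\le p_{jt}\}$,
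\[
F_t(B)\ \ge\ \E\big[(1-\omega_t)(1-\kappa_j\chi)\big]\,G\ =\ \big(1-\kappa_jp_{jt}-\E[\omega_t(1-\kappa_j\chi)]\big)\,G.
\]
By \eqref{eq:best}, it suffices to show that $\E[\omega_t(1-\kappa_j\chi)]\le(p_t-\kappa_jp_{jt})^+$. If $\kappa_jp_{jt}\ge p_t$, then $\omega_t=0$. Otherwise $\omega_t=\bar\omega\,\one\{z_t\le p_t\}$ for a number $\bar\omega\in[0,1]$ with $\bar\omega(1-\sigma)p_t\le p_t-\kappa_jp_{jt}$. Since $\kappa_j\ge\sigma$,
\[
\E[\omega_t(1-\kappa_j\chi)]\ =\ \bar\omega\,\big(p_t-\kappa_j\min\{p_t,p_{jt}\}\big)\ \le\ \bar\omega\max\{(1-\sigma)p_t,\ p_t-\kappa_jp_{jt}\}\ \le\ p_t-\kappa_jp_{jt}.
\]
This completes the induction. Finally, $1-W\ge\prod_t(1-\omega_t)$, so $1-\E[W]\ge F_1(U-i)\ge Q_1(U)=1-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Lemmas~\ref{lem:path}, \ref{lem:A} and~\ref{lem:B}, the left side of \eqref{eq:perseed} is at most $(g(u)-c(u))q+c(u)q=g(u)q$. Apply Lemma~\ref{lem:dual}.
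\end{proof}

\section{Conclusion and Open Problems}

The guarantees of \cite{Udw26} follow from the dual fitting and two one-step comparisons of nested runs. The optimal ratio for OMSR is still unknown, and we have not tried to maximize $\alpha^*_\Lambda(g,c)$. It is also open, as asked in \cite{Udw26}, whether $0.5$ can be beaten when an arrival allows several probes or is offered an assortment. Both of our inductions start from Lemma~\ref{lem:nested}, so they would need a substitute for it in those models.

\appendix
\section{Perturbation Functions and Their Guarantees}\label{app:numbers}

By Lemma~\ref{lem:explicit}, the numerical evaluations in \cite[Appendix~A]{Udw26}, including those for intermediate values of $\Lambda$, apply unchanged to our theorems. We do not repeat them. Instead we prove the two headline bounds with different functions, for which the check is short. As in \cite{Udw26}, each function has a flat part on which resources are compared greedily.

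\begin{corollary}\label{cor:numbers}
\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item There is a continuous $g$ for which \PG\ is $0.5915$-competitive for unweighted OMSR.
\item Halving each weight independently with probability $2-\sqrt3$ and running Greedy on the modified weights is $(4-2\sqrt3)$-competitive for vertex-weighted OMSR. Continuous functions $g$ come arbitrarily close to this ratio.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of (A)]
Take $\Lambda=1$ and $c=0$. Let $\alpha=0.5915$, $b=0.356$ and $f(s)=e^s/s^4$. For $a\in[\frac14,\alpha]$ define
\[
J(a)=\frac{1-a}{4a},\qquad H_0(a)=\frac{f(4-4a)}{f(4-4\alpha)},\qquad H(a)=H_0(a)-6.5\,\big((b-a)^+\big)^2 .
\]
Then $JH_0'=H_0$, and $H$ increases strictly from $H(\frac14)\approx0.272$ to $H(\alpha)=1$. Set
\[
g(x)=1-H^{-1}\big(\max\{1-x,\ H(\tfrac14)\}\big).
\]
This function is continuous and nondecreasing with $g(1)=\frac34$. For uniform $x$, the variable $Y=1-g(x)$ has distribution function $H$ on $[\frac14,\alpha]$, with an atom at $\frac14$, and
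\[
h(x,\pi)=\min\{1-Y,\ J(Y)+Y-\pi\}.
\]
The second term is the smaller one exactly when $\pi>L(Y)$, where $L(a)=\frac1{4a}+2a-\frac54>0$. We show that $I(\pi)\ge\alpha$ for all $\pi$. This is clear for $\pi\ge\alpha$, where $I(\pi)=\pi$.

\emph{The range $\frac14\le\pi\le\alpha$.} We have $L\le\frac14$ on $[\frac14,\frac12]$, $L'\ge1$ on $[\frac12,\alpha]$, and $L(\alpha)<b$. So for $\pi>\frac14$, the event $L(Y)\ge\pi$ forces $Y>\frac12$ and $Y\ge\alpha-(b-\pi)$. On $[\frac12,\alpha]$ the density of $Y$ is $H_0/J\le1/J(\alpha)<5.8$. Hence $\Pr[L(Y)\ge\pi]\le5.8\,(b-\pi)^+$. On this range
\[
I(\pi)=\pi+\int_\pi^\alpha\min\{1-a,\ J(a)+a-\pi\}\,H'(a)\,da
\]
is Lipschitz. Since $J(\pi)\le1-\pi$, almost everywhere
\begin{align*}
I'(\pi)&=1-J(\pi)H'(\pi)-\Pr[Y>\pi,\ L(Y)<\pi]\\
&\le H(\pi)-J(\pi)H'(\pi)+\Pr[L(Y)\ge\pi]\ \le\ \big(5.8-13J(b)\big)(b-\pi)^+\ \le\ 0,
\end{align*}
where the last step uses $J(b)>0.45$. Thus $I(\pi)\ge I(\alpha)=\alpha$.

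\emph{The range $0\le\pi<\frac14$.} Here $I$ is concave, and its left limit at $\frac14$ is at least $I(\frac14)$. So it suffices to check $\pi=0$. Since $L>0$,
\[
I(0)=\E[1-Y]=1-\alpha+\int_{1/4}^\alpha H(a)\,da
=0.4085+\frac1{4f(1.634)}\int_{1.634}^3f(s)\,ds-\frac{6.5\cdot0.106^3}{3}.
\]
We have $1/(4f(1.634))>0.3477$, and the subtracted term is less than $0.0026$. Bound $f(s)$ below by $\sum_{n=0}^8s^{n-4}/n!$. The integrals of these nine terms, rounded down, are
\[
0.0640,\ \ 0.1317,\ \ 0.1393,\ \ 0.1012,\ \ 0.0569,\ \ 0.0263,\ \ 0.0104,\ \ 0.0036,\ \ 0.0011,
\]
and they add up to $0.5345$. Therefore $I(0)>0.4085+0.1858-0.0026>\alpha$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of (B)]
Let $\beta=2-\sqrt3$, so that $(1-\beta)^2=2\beta$. Let $1-g(x)=2\beta$ for $x\le1-\beta$ and $1-g(x)=\beta$ otherwise. With this $g$, \PG\ is the stated algorithm. Take $\Lambda=\infty$ and $c=g-\beta$, which is positive because $\beta<\frac13$. Writing $a=1-g(x)$, we have
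\[
h(x,\pi)=\min\{\beta,\ a-\pi\}+(1-\beta-a)\,\frac{a-\pi}{a}.
\]
For $\pi\ge2\beta$ we have $I(\pi)=\pi$. For $\beta\le\pi\le2\beta$ only the value $a=2\beta$ contributes, and
\[
I(\pi)=\pi+(1-\beta)\cdot\frac{1-\beta}{2\beta}\,(2\beta-\pi)=2\beta .
\]
On $[0,\beta]$ the function $I$ is affine, and $I(0)=\int_0^1g(x)\,dx=(1-\beta)^2=2\beta$. Hence $\alpha^*_\infty(g,c)=2\beta=4-2\sqrt3$, and Theorem~\ref{thm:weighted} applies.

To make $g$ continuous, replace its jump by a linear piece of width $\varepsilon$ and keep $c=g-\beta$. Since $0\le\gamma(x,\pi)-\pi\le1$, each $I(\pi)$ changes by at most $\varepsilon$.
\end{proof}

\section*{AI Disclosure}
This manuscript was written by Claude, an AI model made by Anthropic. The proofs and the arithmetic in Appendix~\ref{app:numbers} have not been checked by software.

\end{document}
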